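# Heavy Neutral Leptons beyond the Pair Threshold at Muon Collider

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gauge interactions allow a muon collider to produce heavy neutral leptons even when their mixing with the light neutrinos has the tiny seesaw value. The channels studied so far in the gauged $U(1)_{L_\mu-L_\tau}$ model, including $Z'Z'$ fusion, create identical pairs and therefore stop at $m_N=\sqrt s/2$. In this paper, we show that the minimal model also forces the associated production $\mu^+\mu^-\to N_1N_{2,3}$, which stays open up to a mass of $\sqrt s-m_1$. For an arbitrary complex mass matrix of the model, we prove lower bounds on the off-diagonal $Z'$ couplings and upper bounds on the masses. The cascade decay gives the same lepton number violation signature $3\mu^\pm+\mu^\mp+2J$ as the fusion process. We evaluate it for $g'=0.6$, $m_{Z'}=1.2\sqrt s$, $m_1=\sqrt s/10$, and any diagonal coupling of $N_1$ above $g'/6$. The $5\sigma$ mass reach at the 3, 10 and 30 TeV muon collider is then 2.6, 8.3 and 24 TeV, compared with 0.95, 4 and 13 TeV from $Z'Z'$ fusion. The signal rates are analytic, while the efficiency and backgrounds are adopted from published simulations.

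## I. Introduction

Neutrino oscillations require neutrino masses, and the seesaw mechanism explains their smallness with heavy neutral leptons $N$ [1]. In its simplest form the mechanism is hard to test, because the mixing $|V_{\ell N}|^2\sim m_\nu/m_N$ lies far below collider sensitivities [2].

The situation changes when $N$ carries a new gauge charge. The $U(1)_{L_\mu-L_\tau}$ symmetry [3] is an attractive choice. A heavy $Z'$ is constrained mainly by neutrino trident production, which gives $m_{Z'}/g'\gtrsim550$ GeV [4], and it couples directly to the beams of a muon collider [5]. With one scalar singlet, the symmetry leaves two zeros in the heavy mass matrix, whose consequences for light neutrinos are well studied [6].

Several production channels are known. The process $\mu^+\mu^-\to N\nu$ reaches masses near $\sqrt s$, but only for $|V_{\mu N}|^2\gtrsim10^{-6}$ [7]. The processes $\mu^+\mu^-\to NN(\gamma)$ do not depend on this mixing [8–10], and they probe $m_N$ up to 1.5 (5) TeV at $\sqrt s=3$ (10) TeV [9,10]. The heavy Higgs-strahlung $\mu^+\mu^-\to Z'H$ gives same-sign multilepton signatures [11]. Production through a charged Higgs has been studied in a different model [12].

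Recently, Yang, Shao, Han and Li [13] proposed the fusion processes $Z'Z'\to H\to NN$ and $Z'Z'\to NN$. Their largest discoverable masses are 0.95, 4 and 13 TeV at $\sqrt s=3$, 10 and 30 TeV. Like Refs. [9–11], they simulate one Majorana state with a unit diagonal $Z'$ coupling. No refinement of such an analysis can produce an on-shell state above $\sqrt s/2$.

In this paper, we go beyond this limit. We prove that in the model of Ref. [13] a nonzero diagonal coupling always comes with off-diagonal couplings to heavier states. We then bound the rate of $\mu^+\mu^-\to N_1N_{2,3}$ from below, uniformly in the remaining mixing angles and phases.

Some ingredients are known. The off-diagonal current was written down in Ref. [9] but not used, and cascade decays through an $L_\mu-L_\tau$ boson were noted in Ref. [14]. Production of unequal Majorana pairs is familiar from neutralinos and left-right models [15]. The link between texture zeros and mixing angles goes back to Ref. [16]. To our knowledge, the bounds (4)–(6) and (20) and the resulting reach are new.

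Section II presents the model and proves the bounds. Section III treats the cascade decays. Sections IV and V discuss the signatures with and without the heavy Higgs, and Section VI concludes.

## II. The Model

The fields $(N_e,N_\mu,N_\tau)$ have charges $(0,1,-1)$. A singlet $S$ of charge $+1$ acquires $\langle S\rangle=v_s/\sqrt2$, which gives $m_{Z'}=g'v_s$ and a heavy Higgs $H$. As in Ref. [13], we work at tree level without kinetic or Higgs mixing. The Dirac mass matrix is diagonal, and the Majorana mass matrix is

$$
M_N=\begin{pmatrix}M_{ee}&a&b\\a&0&c\\b&c&0\end{pmatrix},\qquad
a=\frac{y_{e\mu}v_s}{\sqrt2},\quad b=\frac{y_{e\tau}v_s}{\sqrt2},\quad c=M_{\mu\tau}. \tag{1}
$$

All entries may be complex. We define $Y=\sqrt{|a|^2+|b|^2}\equiv yv_s/\sqrt2$.

Let $U^TM_NU=\mathrm{diag}(m_1,m_2,m_3)$, with $U$ unitary and $0<m_1\le m_2\le m_3$. The gauge interaction of the mass eigenstates is

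$$
\mathcal L\supset g'Z'_\mu\,Q_{ij}\,\bar N_i\gamma^\mu P_RN_j,\qquad Q=U^\dagger\,\mathrm{diag}(0,1,-1)\,U. \tag{2}
$$

We write $q_i=Q_{ii}=|U_{\mu i}|^2-|U_{\tau i}|^2$, $P_i=|U_{\mu i}|^2+|U_{\tau i}|^2$ and $q\equiv q_1$. The earlier simulations correspond to $|q|=1$.

Every matrix of the form (1) satisfies

$$
|Q_{12}|^2+|Q_{13}|^2\ge|q|(1-|q|),\qquad |q|\le\frac{m_3}{m_1+m_3}, \tag{3}
$$

and consequently

$$
|Q_{12}|^2+|Q_{13}|^2\ge\frac{m_1m_3}{(m_1+m_3)^2}\qquad\text{if}\quad|q|\ge\frac{m_1}{m_1+m_3}. \tag{4}
$$

The heaviest state cannot decouple either:

$$
|Q_{13}|^2+|Q_{23}|^2\ge x(1-x),\qquad x=\frac{|q|\,m_1}{m_2+m_3}. \tag{5}
$$

Finally, for $q\neq0$ the whole spectrum is bounded, although $M_{ee}$ and $c$ are bare masses:

$$
m_1\le\frac{Y}{2|q|},\qquad m_2\le m_1+\frac{Y}{\sqrt{|q|}},\qquad m_3\le m_1+Y+\frac{Y^2}{|q|\,m_1}. \tag{6}
$$

*Derivation of Eqs. (3) and (4).* Since $(Q^2)_{ii}=P_i$, we have the sum rule

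$$
\sum_{j\ne i}|Q_{ij}|^2=P_i-q_i^2. \tag{7}
$$

Together with $P_1\ge|q|$, this is the first inequality of Eq. (3).

The two zeros of $M_N$ mean that $\sum_jm_jU_{\alpha j}^2=0$ for $\alpha=\mu,\tau$. The triangle inequality then gives $m_i|U_{\alpha i}|^2\le m_3(1-|U_{\alpha i}|^2)$, so

$$
|q_i|\le\max_{\alpha=\mu,\tau}|U_{\alpha i}|^2\le\frac{m_3}{m_i+m_3}. \tag{8}
$$

This completes Eq. (3). Under the condition of Eq. (4), $|q|$ lies between $m_1/(m_1+m_3)$ and $m_3/(m_1+m_3)$. The concave function $|q|(1-|q|)$ is smallest at these two endpoints, which proves Eq. (4).

*Derivation of Eqs. (5) and (6).* The $i$-th column $u$ of $U$ obeys $M_Nu=m_iu^*$, that is,

$$
M_{ee}u_e+au_\mu+bu_\tau=m_iu_e^*,\qquad au_e+cu_\tau=m_iu_\mu^*,\qquad bu_e+cu_\mu=m_iu_\tau^*. \tag{9}
$$

Multiplying the second equation by $u_\mu$ and the third by $u_\tau$, and subtracting, gives $m_iq_i=u_e(au_\mu-bu_\tau)$. The Cauchy–Schwarz and triangle inequalities then yield

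$$
m_i|q_i|\le Y\sqrt{P_i(1-P_i)}, \tag{10a}
$$

$$
(|c|-m_i)\sqrt{P_i}\le Y\sqrt{1-P_i}\le(|c|+m_i)\sqrt{P_i}, \tag{10b}
$$

$$
(|M_{ee}|-m_i)\sqrt{1-P_i}\le Y\sqrt{P_i}. \tag{10c}
$$

Here Eq. (10b) follows from the last two equations in (9), read as one vector equation, and Eq. (10c) follows from the first.

Any unit vector $w$ with $w_e=0$ has $|M_Nw|^2=|c|^2+|aw_\mu+bw_\tau|^2$. The min–max principle on this two-dimensional subspace gives

$$
|c|\le m_2\le\sqrt{|c|^2+Y^2}. \tag{11}
$$

For Eq. (5), suppose first that $P_3>1/2$. Equation (8) gives $|q_3|\le1/2$, so $P_3-q_3^2>1/4\ge x(1-x)$.

Suppose instead that $P_3\le1/2$. Unitarity of the first row of $U$ gives $1-P_1\le P_3$, and hence $P_1(1-P_1)\le P_3(1-P_3)$. Equations (10a), (10b) and (11) then imply

$$
m_1|q|\le Y\sqrt{P_3(1-P_3)}\le(m_2+m_3)P_3 .
$$

Thus $x\le P_3\le1/2$, and $P_3-q_3^2\ge P_3(1-P_3)\ge x(1-x)$. In both cases Eq. (7) gives Eq. (5).

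The first bound in Eq. (6) is immediate from Eq. (10a). For the second, Eq. (10b) gives $|c|\le m_1+Y\sqrt{(1-P_1)/P_1}$. Equation (11) then gives $m_2\le m_1+Y/\sqrt{P_1}$, and $P_1\ge|q|$.

For the third, we set $i=1$. We multiply Eq. (10c) by $Y\sqrt{P_1}$ and the left inequality of Eq. (10b) by $Y\sqrt{1-P_1}$. With Eq. (10a), both $|M_{ee}|$ and $|c|$ are then at most $m_1+Y^2/(|q|m_1)$. The part of $M_N$ containing $a$ and $b$ has operator norm $Y$, so $m_3\le\max(|M_{ee}|,|c|)+Y$. This completes the proof.

Spectra with one light and two heavy states are of most interest below. An exact example is

$$
M_{ee}=m_1=c\sin2\phi,\qquad a=-Y\sin\phi,\qquad b=Y\cos\phi. \tag{12}
$$

The eigenvector for $m_1$ is proportional to $(-c\cos2\phi,\,Y\cos\phi,\,Y\sin\phi)$. The traces of $M_N$ and $M_N^2$ fix the other two eigenvalues, and we find

$$
m_2=m_3=\sqrt{Y^2+c^2},\qquad P_1=\frac{Y^2}{m_3^2-m_1^2},\qquad q=P_1\cos2\phi. \tag{13}
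$$

Such a hierarchy can be arranged for any light neutrino mass matrix that the model accommodates. Rescaling one row and column of $M_N$ together with the corresponding Dirac mass leaves the light neutrino masses and mixings unchanged. A large rescaling of the $\tau$ entries gives a nearly degenerate heavy pair and a lighter state with $q\to|b|^2/(|b|^2+|c|^2)$. The $e$ and $\mu$ rescalings then adjust $q$ and $m_1$.

## III. Decay Properties

For Majorana fields with $i<j$, Eq. (2) becomes

$$
\mathcal L\supset g'Z'_\mu\,\bar N_i\gamma^\mu\left(i\,\mathrm{Im}\,Q_{ij}+\mathrm{Re}\,Q_{ij}\,\gamma_5\right)N_j. \tag{14}
$$

Let $k$ be the $Z'$ momentum and $m_\pm=m_j\pm m_i$. The spin-summed square of the decay current, contracted with $-g_{\mu\nu}+k_\mu k_\nu/k^2$, equals $2T(k^2)/k^2$, where

$$
T(k^2)=(\mathrm{Im}\,Q_{ij})^2(m_-^2-k^2)(m_+^2+2k^2)+(\mathrm{Re}\,Q_{ij})^2(m_+^2-k^2)(m_-^2+2k^2). \tag{15}
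$$

We define $\lambda(k^2)=(m_+^2-k^2)(m_-^2-k^2)$ and $h=U^T(v_s\,\partial M_N/\partial v_s)U$. The two-body widths are

$$
\begin{aligned}
\Gamma(N_j\to N_iZ')&=\frac{\sqrt{\lambda(m_{Z'}^2)}}{16\pi v_s^2m_j^3}\,T(m_{Z'}^2),\\
\Gamma(N_j\to N_iH)&=\frac{\sqrt{\lambda(m_H^2)}}{16\pi v_s^2m_j^3}\left[(\mathrm{Re}\,h_{ij})^2(m_+^2-m_H^2)+(\mathrm{Im}\,h_{ij})^2(m_-^2-m_H^2)\right].
\end{aligned} \tag{16}
$$

When these modes are closed, the decay proceeds through a virtual $Z'$. Each of the six chiral fermions $f=\mu_{L,R},\tau_{L,R},\nu_\mu,\nu_\tau$ contributes

$$
\frac{d\Gamma(N_j\to N_if\bar f)}{dk^2}=\frac{g'^4\sqrt{\lambda(k^2)}\;T(k^2)}{384\pi^3m_j^3\,(m_{Z'}^2-k^2)^2}. \tag{17}
$$

For $m_1\ll m_j\ll m_{Z'}$, the six channels sum to $\Gamma/m_j=|Q_{1j}|^2m_j^4/(128\pi^3v_s^4)$. This exceeds $6\times10^{-8}|Q_{1j}|^2$ for $m_j>v_s/8$, which holds throughout Section V. The seesaw mixing gives only $\Gamma/m_j\sim m_\nu m_j/(4\pi v_0^2)\lesssim4\times10^{-12}$, with $v_0=246$ GeV. The cascade therefore dominates for every state that contributes appreciably to our signal.

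The only other $Z'$-mediated decay directly into $N_1$ is $N_j\to N_1N_1N_1$. For $m_1\ll m_j$ it has two diagrams and a symmetry factor $1/2$. Since $\frac12|A_1+A_2|^2\le|A_1|^2+|A_2|^2$, its width is at most $2q^2$ times that of one chiral channel. When $H$ exchange is negligible, the muon-pair fraction of these decays is thus

$$
B_{\mu\mu}\ge\frac{2}{6+2q^2}\ge\frac14, \tag{18}
$$

up to corrections that vanish with $m_1/m_j$.

The state $N_3$ may also decay through $N_2$. We neglect $N_3\to N_2N_1N_1$, which has little or no phase space in Section V. The first step then gives $\mu\mu$, $\tau\tau$ or $\nu\nu$ with probability $1/3$ each. A $\tau$ pair contains no muon with probability 0.68. The two steps therefore give exactly one muon pair with probability at least $2\cdot\frac13\cdot\frac14\cdot1.68=0.28$, so the value $1/4$ covers this chain too.

The lightest state decays through the seesaw mixing. Following Refs. [9,11,13], we assume muon-flavored decays, with $\mathrm{BR}(N_1\to\mu^+W^-)=\mathrm{BR}(N_1\to\mu^-W^+)\simeq1/4$. A muon-flavor fraction $\kappa<1$ would multiply our signal and theirs by the same factor $\kappa^2$.

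## IV. Signature with Heavy Higgs

Crossing Eq. (15) to $k^2=s$ gives the cross section of $\mu^+\mu^-\to N_iN_j$ for $i\neq j$:

$$
\sigma_{ij}=\sigma_0\left[(\mathrm{Im}\,Q_{ij})^2F_V+(\mathrm{Re}\,Q_{ij})^2F_A\right],\qquad
\sigma_0=\frac{g'^4R}{12\pi s},\qquad R=\frac{s^2}{(s-m_{Z'}^2)^2+m_{Z'}^2\Gamma_{Z'}^2}. \tag{19}
$$

With $z_\pm=m_\pm^2/s$, the phase-space factors are

$$
F_V=(1-z_+)^{1/2}(1-z_-)^{3/2}\left(1+\tfrac12z_+\right),\qquad
F_A=(1-z_+)^{3/2}(1-z_-)^{1/2}\left(1+\tfrac12z_-\right).
$$

For identical particles there is an extra factor $1/2$, so $\sigma_{11}=\frac12\sigma_0q^2(1-4m_1^2/s)^{3/2}$. At $|q|=1$ this reproduces the result of Refs. [9,10].

Two properties turn Eq. (19) into a bound. First, $F_V\ge F_A$, because $(1+z/2)/(1-z)$ increases with $z$. Second, $F_A$ decreases with the heavier mass, because $(1-z)(1+z/2)^2=1-\frac34z^2-\frac14z^3$ decreases with $z$. For $m_1+m_3<\sqrt s$, Eqs. (3) and (4) then give

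$$
\boxed{\ \sigma_{12}+\sigma_{13}\ \ge\ \sigma_0\,|q|(1-|q|)\,F_A(m_1,m_3)\ \ge\ \sigma_0\,f(m_3),\qquad f(m_3)\equiv\frac{m_1m_3}{(m_1+m_3)^2}\,F_A(m_1,m_3).\ } \tag{20}
$$

The first inequality always holds, and the second holds for $|q|\ge m_1/(m_1+m_3)$. The function $f$ decreases with $m_3$ and contains no mixing angle or phase.

We first consider the benchmark of Ref. [13], with $m_1=200$ GeV, $m_{Z'}=500$ GeV, $m_H=600$ GeV and $g'=0.6$. The perturbativity condition $y^2\le4\pi$ gives $Y\le2.09$ TeV. Equation (3) forbids $|q|=1$, so we take $|q|\ge0.9$ as its closest realization.

Equation (6) then requires $m_2\le2.41$ TeV and $m_3\le26.6$ TeV. The $N_1N_2$ channel is therefore always kinematically open at the 3 TeV stage. Both channels are open at the 30 TeV stage, where Eq. (20) guarantees more than 50 produced events with 90 ab$^{-1}$.

The rate can be much larger than this minimum. Equation (12) with $c=1.2$ TeV and $Y=1.6$ TeV gives $m_2=m_3=2$ TeV, $q=0.64$ and $P_1-q^2=0.24$. At $\sqrt s=3$ TeV we have $\sigma_0=157$ fb and $F_A=0.297$, so $\sigma_{12}+\sigma_{13}>11$ fb. With 1 ab$^{-1}$, this is over $10^4$ events containing a state twice as heavy as the fusion reach.

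Equation (10a) also limits the fusion benchmark itself. For $m_{Z'}=500$ GeV, $g'\ge0.22$ and $y^2\le4\pi$, a 13 TeV state has a diagonal coupling $|q_i|\le0.22$. The unit coupling used at that endpoint in Ref. [13] is thus not available in the model. We nevertheless take the published reach at face value in our comparisons.

The decays in Eq. (16) lead to $\mu^+\mu^-N_1N_1$ and $4N_1$ final states. For light $Z'$ and $H$, these also arise from fusion, Higgs-strahlung and $N_1N_1Z'$ production. Separating these sources requires a simulation, so we claim only the production rates for this benchmark.

## V. Signature without Heavy Higgs

As in the second scenario of Ref. [13], we now take $H$ heavy enough to be neglected. We choose

$$
m_1=\sqrt s/10,\qquad m_2>\sqrt s/2,\qquad m_{Z'}\ge0.8\sqrt s,\qquad g'=0.6. \tag{21}
$$

Neither $N_2$ nor $N_3$ can be pair produced, and the $N_1N_1Z'$ channel is closed. The condition in Eq. (4) holds for all $|q|\ge1/6$. Since $Y\le m_3$, every accessible spectrum has $y<1$.

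The signal is

$$
\mu^+\mu^-\to N_1N_{2,3}\to\mu^+\mu^-N_1N_1\to3\mu^\pm+\mu^\mp+2J, \tag{22}
$$

where $J$ is a fat-jet from a hadronic $W$. With Eq. (18) and $\mathrm{BR}(W\to jj)=0.674$, its branching fraction is at least $\frac14\cdot2\,(0.674/4)^2=0.0142$. The heavy mass can be measured from the energy $(s+m_1^2-m_j^2)/(2\sqrt s)$ of the recoiling $N_1$.

The angular acceptance can be bounded exactly. For unpolarized beams, the virtual $Z'$ has spin projection $\pm1$ along the beam with equal probability. Every final object therefore has a distribution $A(1+\cos^2\theta)+B\sin^2\theta$ with $A,B\ge0$. The fraction outside $|\eta|<2.5$ is at most $1-(3t+t^3)/4=2.0\%$, where $t=\tanh2.5$. Hence the four muons and two $W$ bosons are all accepted in at least 88% of the events.

The remaining efficiency is an input. Table II of Ref. [11] gives a detector simulation of the same final state, produced through $Z'H$, at the same ratio $m_N/\sqrt s=0.1$. Its selection keeps 66% of the preselected events at 3 TeV and 65% at 10 TeV. Combined with the acceptance, this suggests a total efficiency $\epsilon\simeq0.57$. We adopt $\epsilon=0.4$ to allow for initial state radiation, further cuts and the different kinematics.

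For the standard model backgrounds we use the four-muon results in Table I of Ref. [13]. They are $5.97\times10^{-4}$, $5.53\times10^{-4}$ and $1.53\times10^{-4}$ fb at 3, 10 and 30 TeV. These were obtained with only one required fat-jet and a mass window around 200 GeV. They exceed the estimate of order $10^{-5}$ fb for the two-jet selection [11].

With 1, 10 and 90 ab$^{-1}$, the background counts are $N_B=1$, 5.5 and 13.8, where a count below one is raised to one. The significance [17]

$$
S=\sqrt{2\left[(N_S+N_B)\ln(1+N_S/N_B)-N_S\right]} \tag{23}
$$

reaches five for $N_S=8.3$, 15.4 and 22.4.

The model also produces $\mu^+\mu^-N_1N_1$ without a resonant $N_{2,3}$. Relative to $\sigma_{11}$, this four-body process costs a factor $(\alpha_{\rm em}/\pi)^2$ or $(g'^2/4\pi^2)^2\lesssim10^{-4}$, which corresponds to about one selected event. It is enhanced at small $m_{\mu\mu}$, on the $Z$ pole and at $m_{N_1N_1}\simeq m_{Z'}$, all of which can be vetoed. This is a power-counting estimate only.

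Because these inputs are uncertain, we also consider a pessimistic case with $\epsilon=0.1$ and ten times the background cross sections. It requires $N_S=15.9$, 41.1 and 62.7.

Equation (20) now gives

$$
N_S\ge C\,\epsilon\,R\,f(m_3)\left(\frac{g'}{0.6}\right)^4,\qquad C=(2.11,\ 1.90,\ 1.90)\times10^3 \tag{24}
$$

at the three energies. In $R$ we use the largest possible width, $\Gamma_{Z'}=g'^2m_{Z'}/(3\pi)$, which corresponds to eight massless chiral fermions. Table I lists $f$, and Table II gives the resulting reach.

| $m_3/\sqrt s$ | 0.50 | 0.60 | 0.70 | 0.75 | 0.80 | 0.83 | 0.85 | 0.87 |
|---|---|---|---|---|---|---|---|---|
| $10^3f$ | 70.4 | 43.5 | 22.3 | 14.0 | 7.27 | 4.12 | 2.43 | 1.10 |

*Table I. The function $f$ of Eq. (20) for $m_1=\sqrt s/10$.*

| Channel | $m_{Z'}/\sqrt s$ | $R$ | 3 TeV | 10 TeV | 30 TeV |
|---|---|---|---|---|---|
| $Z'Z'$ fusion, best reach [13] | scanned | – | 0.95 | 4 | 13 |
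| Kinematic limit of identical pairs | any | – | 1.5 | 5 | 15 |
| $N_1N_{2,3}$, nominal | 0.8 | 7.68 | 2.6 | 8.5 | 25.0 |
| $N_1N_{2,3}$, nominal | 1.2 | 5.09 | **2.6** | **8.3** | **24.4** |
| $N_1N_{2,3}$, nominal | 1.5 | 0.637 | 2.2 | 6.5 | 17.7 |
| $N_1N_{2,3}$, pessimistic | 0.8 | 7.68 | 2.3 | 6.7 | 18.1 |
| $N_1N_{2,3}$, pessimistic | 1.2 | 5.09 | 2.2 | 6.0 | 15.6 |

*Table II. The $5\sigma$ mass reach in TeV. With the stated inputs, the $N_1N_{2,3}$ entries apply to every mass matrix that satisfies Eq. (21), has $|q|\ge1/6$, and has $m_3$ below the listed value.*

At $m_{Z'}=1.2\sqrt s$, the reach exceeds that of the fusion process by factors of 2.7, 2.1 and 1.9. It stays above $\sqrt s/2$ even in the pessimistic case. With the nominal inputs, the pair threshold is passed for $m_{Z'}$ up to about $1.9\sqrt s$, $1.7\sqrt s$ and $1.6\sqrt s$ at the three stages. For $m_{Z'}=1.2\sqrt s$ and $m_3\le0.7\sqrt s$, the gauge coupling can be lowered to 0.33, 0.39 and 0.43.

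The new channel also covers parameter space where the earlier same-sign searches discover no heavy neutral lepton at all. The reason is that the first bound in Eq. (20) is linear in $|q|$ at small coupling, whereas $\sigma_{11}$ is quadratic.

For example, take $|q|=0.02$, $m_3=0.6\sqrt s$ and $m_{Z'}=1.2\sqrt s$, which Eq. (12) realizes. This $Z'$ mass lies outside the fusion reach of Ref. [13], and radiative return is closed. Pair production gives about three selected $\mu^\pm\mu^\pm JJ$ events, and fewer than 8.3 even at unit efficiency. Associated production gives at least 29, 26 and 26 selected events, which is above the discovery threshold at all three stages.

## VI. Conclusion

In the minimal gauged $U(1)_{L_\mu-L_\tau}$ seesaw model, a Majorana state with a diagonal $Z'$ coupling must also couple to the heavier states, whose masses are bounded from above. Equations (3)–(6) establish this for all complex mass matrices of the model, and Eq. (20) converts it into a lower bound on associated production.

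The resulting $3\mu^\pm+\mu^\mp+2J$ signature extends the mass reach from 0.95, 4 and 13 TeV to 2.6, 8.3 and 24 TeV at the 3, 10 and 30 TeV muon collider. These values also exceed the kinematic limit of the earlier gauge-mediated channels, and they need no enhancement of the seesaw mixing.

The coupling and cross-section bounds are exact at tree level. Apart from the first inequalities of Eqs. (3) and (20), they rely on the minimal scalar sector. The discovery reach requires a lighter state $N_1$ and a $Z'$ mass of order $\sqrt s$, and it uses efficiencies and backgrounds transferred from Refs. [11,13]. A dedicated detector simulation is needed to confirm those inputs and to extend the discovery analysis to a light $Z'$.

## References

[1] P. Minkowski, Phys. Lett. B 67, 421 (1977); R. N. Mohapatra and G. Senjanović, Phys. Rev. Lett. 44, 912 (1980).

[2] A. M. Abdullahi et al., J. Phys. G 50, 020501 (2023).

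[3] X.-G. He, G. C. Joshi, H. Lew and R. R. Volkas, Phys. Rev. D 43, R22 (1991).

[4] W. Altmannshofer, S. Gori, M. Pospelov and I. Yavin, Phys. Rev. Lett. 113, 091801 (2014).

[5] G.-y. Huang, F. S. Queiroz and W. Rodejohann, Phys. Rev. D 103, 095005 (2021); A. Dasgupta et al., arXiv:2308.12804.

[6] K. Asai, K. Hamaguchi and N. Nagata, Eur. Phys. J. C 77, 763 (2017); K. Asai et al., Phys. Rev. D 99, 055029 (2019).

[7] K. Mękała, J. Reuter and A. F. Żarnecki, Phys. Lett. B 841, 137945 (2023); P. Li, Z. Liu and K.-F. Lyu, JHEP 03 (2023) 231.

[8] W. Liu, K.-P. Xie and Z. Yi, arXiv:2109.15087.

[9] R.-Y. He, J.-Q. Huang, J.-Y. Xu, F.-X. Yang, Z.-L. Han and F.-L. Shao, arXiv:2401.14687.

[10] Q. Bi, J. Guo, J. Liu, Y. Luo and X.-P. Wang, arXiv:2409.17243.

[11] X.-X. Zhang, Z.-L. Han, F. Huang and H. Li, arXiv:2602.05158.

[12] F.-X. Yang, F.-L. Shao, Z.-L. Han and H. Li, arXiv:2612.03373.

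[13] F.-X. Yang, F.-L. Shao, Z.-L. Han and H. Li, arXiv:2606.19906.

[14] T. Nomura and H. Okada, arXiv:1806.01714.

[15] J. Ellis, J.-M. Frère, J. S. Hagelin, G. L. Kane and S. T. Petcov, Phys. Lett. B 132, 436 (1983); J. Gluza and M. Zrałek, Phys. Rev. D 48, 5093 (1993).

[16] R. Gatto, G. Sartori and M. Tonin, Phys. Lett. B 28, 128 (1968); H. Fritzsch, Phys. Lett. B 70, 436 (1977).

[17] G. Cowan, K. Cranmer, E. Gross and O. Vitells, Eur. Phys. J. C 71, 1554 (2011).
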